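\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=25mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
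\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Cyclic orbifolds of holomorphic vertex operator algebras\\
of central charge $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs of holomorphic VOAs of central charge $24$ with nonzero
weight one space that are related by one cyclic orbifold construction, with no
restriction on the automorphism or on its order. In particular, we list all
cyclic orbifolds of each Niemeier lattice VOA. The proof attaches a Lorentzian
lattice to each automorphism and shows that the resulting object always comes
from a conjugacy class of the Conway group.
\end{abstract}

\section{Introduction.}

Miyamoto \cite{M} gave a $\Z_3$-orbifold construction for lattice vertex
operator algebras (VOAs). Ishii, Sagaki and Shimakura \cite{ISS} applied it to
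all admissible isometries of order $3$ of Niemeier lattices. They proved that,
apart from lattice VOAs and a VOA with zero weight one space, it produces only
the three VOAs of \cite{M,SS}, which are Nos.\,6, 17 and 32 in Schellekens'
list \cite{S}. The orbifold construction is now available for automorphisms of
any finite order \cite{EMS}, and the set $\CV$ of holomorphic VOAs of central
charge $24$ with $V_1\neq0$ is known to have $70$ members (see \cite{BLS} for
references). So the question of \cite{ISS} can be asked without restrictions:
given $V\in\CV$, which VOAs are cyclic orbifolds of $V$? We call $V$ and $V'$
\emph{adjacent} if $V'\cong V^{\orb(g)}$ for some $g\in\Aut V$ of finite order
and type $0$. This relation is symmetric.

Several parts of the answer are known. The Leech lattice VOA $V_\Lambda$ is
adjacent to every member of $\CV$ \cite{MS,ELMS,CLM}. H\"ohn and M\"oller
classified $226$ ``short'' automorphisms of Niemeier lattice VOAs, whose
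orbifolds exhaust $\CV$ \cite{HM1}. Following Montague \cite{Mo}, they also
determined the orbifolds of order $2$ \cite{HM2}. M\"oller and Rayhaun
\cite{MR2} studied orbifolds of prime order, mainly by inner automorphisms. The
purpose of this paper is to determine the whole adjacency relation.

To state the result, let $\CS$ be the following set of $15$ conjugacy classes
of $\Co_0=\Aut\Lambda$. For $\nu\in\Co_0$ we put $r=\rank\Lambda^\nu$ and
$\CD=|\nu|^2\det\Lambda^\nu$.
\[
\begin{array}{cccc|cccc|cccc}
\nu&\text{shape}&r&\CD&\nu&\text{shape}&r&\CD&\nu&\text{shape}&r&\CD\\\hline
1A&1^{24}&24&1&4C&1^42^24^4&10&2^{14}&6G&2^36^3&6&2^83^5\\
2A&1^82^8&16&2^{10}&4D&2^44^4&8&2^{16}&6I&6^4&4&2^63^6\\
2C&2^{12}&12&2^{14}&4F&4^6&6&2^{16}&7B&1^37^3&6&7^5\\
3B&1^63^6&12&3^8&5B&1^45^4&8&5^6&8E&1^22^14^18^2&6&2^{15}\\
3D&3^8&8&3^{10}&6E&1^22^23^26^2&8&2^63^6&10F&2^210^2&4&2^65^4
\end{array}
\]
Tables \ref{t:lat} and \ref{t:non} assign a subset $\Sigma_0(V)\subset\CS$ to
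each $V\in\CV$. Its first member $\nu_V$ is the class attached to $V$ by H\"ohn
\cite{H}. We call $\nu_V$ the \emph{family} of $V$ and write $m_V$ for its
order.

\begin{ithm}[Theorem \ref{thm:graph}]\label{i1}
Two VOAs $V,V'\in\CV$ are adjacent if and only if
$\Sigma_0(V)\cap\Sigma_0(V')\neq\emptyset$.
\end{ithm}

For example, the Niemeier lattice VOA of type $A_2^{12}$ is adjacent to every
member of $\CV$ except $A_{6,7}$, and that of type $A_1^{24}$ to every member
except $F_{4,6}A_{2,2}$. The one of type $E_8^3$ is adjacent to exactly $44$
VOAs: the $24$ lattice VOAs, the $17$ VOAs of family $2A$, and Nos.\,6, 17 and
32. The last three come from $3D$, which is not one of H\"ohn's eleven classes.

Theorem \ref{i1} rests on a structure theorem. To a pair $(V,g)$ we attach a
\emph{Lorentzian datum} $\CM(V,g)$, which consists of a VOA and a lattice of
signature $(r+1,1)$. Each isotropic line of the lattice gives a member of
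$\CV$, called a \emph{cusp}. Let $\CM_\nu$ be the datum of $V_\Lambda$ and a
lift of $\nu\in\Co_0$.

\begin{ithm}[Theorem \ref{thm:data}]\label{i2}
If $V\in\CV$ and $g\in\Aut V$ has finite order with $V_1^g\neq0$, then
$\CM(V,g)\cong\CM_\nu$ for some $\nu\in\Co_0$. Two members of $\CV$ are adjacent
if and only if they are cusps of the same $\CM_\nu$.
\end{ithm}

We then return to Niemeier lattices and fix the order.

\begin{ithm}[Theorem \ref{thm:order}\,(1)]\label{i3}
Let $V\in\CV$ and $4\nmid n$. Then $V$ is a $\Z_n$-orbifold of some Niemeier
lattice VOA if and only if $m_V\mid n$. If $\nu_V\notin\{2C,6G,10F\}$, this
holds for every $n$.
\end{ithm}

\begin{ithm}[Theorem \ref{thm:order}\,(2)]\label{i4}
The standard lifts of isometries of prime order $p\geq5$ of Niemeier lattices
produce exactly one non-lattice member of $\CV$, namely $A_{4,5}^2$.
\end{ithm}

Theorem \ref{i4} and \cite{ISS} together cover isometries of all odd prime
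orders. We do not determine which orders occur for a given adjacent pair. For
two lattice VOAs that question contains the problem of Kneser neighbours studied
in \cite{CL}.

Our method owes much to earlier work. The model is the description of Niemeier
lattices by isotropic vectors of $\mathrm{II}_{25,1}$ \cite{Bo,CS}. For $g=1$,
the datum $\CM(V,g)$ is H\"ohn's Lorentzian picture \cite{H}, which is the
hyperbolic genus of \cite{MR1}. For general $g$ it is an analogue of the charge
lattice of a CHL model \cite{PV}. The idea of reaching $V_\Lambda$ by combining
the dimension formula of \cite{MS} with Kac's very strange formula is due to
\cite{ELMS}, where inner automorphisms are treated. An outer automorphism class
leads to automorphisms of nonzero type, so we first extend the dimension formula
to all types.

Section \ref{s:review} collects the results that we quote. Theorem \ref{i2} is
proved in \S\ref{s:data}, Theorem \ref{i1} in \S\ref{s:graph}, and Theorems
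\ref{i3} and \ref{i4} in \S\ref{s:order}.

\begin{table}[ht]\small
\caption{Niemeier lattice VOAs. The set $\Sigma_0$ consists of $1A$ and the
classes listed.}\label{t:lat}
\[
\begin{array}{l|l||l|l}
\text{roots}&\Sigma_0&\text{roots}&\Sigma_0\\\hline
\emptyset\ (\Lambda)&\text{all of }\CS&A_8^3&2A,2C,3D,6I\\
A_1^{24}&\text{all but }6G&D_6^4&2A,2C,3B,4F\\
A_2^{12}&\text{all but }7B&A_9^2D_6&2A,4C\\
A_3^8&2A,2C,3B,4C,4D,4F,6E,6G,7B&E_6^4&2A,3B,4D,6E\\
A_4^6&2A,2C,3D,4C,4F,5B,6I,10F&A_{12}^2&2C,4F\\
D_4^6&2A,2C,3B,3D,4C,4D,5B,6E,6I&D_8^3,\ E_8^3&2A,3D\\
A_5^4D_4&2A,3B,4C,6E,8E&A_{11}D_7E_6,\ A_{15}D_9&2A\\
A_6^4&2C,3B,4F,6G&D_{10}E_7^2,\ A_{17}E_7&2A\\
A_7^2D_5^2&2A,4D&D_{12}^2,\ A_{24}&2C\\
&&D_{16}E_8,\ D_{24}&\text{none}
\end{array}
\]
\end{table}

{\small
\begin{longtable}{c|l|c|c|l}
\caption{Non-lattice VOAs. The columns $\Out V$ and $\kappa$ are from
\cite[Theorem 1.1]{BLS}; $\kappa$ is omitted when $\Out V=1$.}\label{t:non}\\
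No.&$V_1$&$\Out V$&$\kappa$&$\Sigma_0(V)$\\\hline
\endfirsthead
No.&$V_1$&$\Out V$&$\kappa$&$\Sigma_0(V)$\\\hline
\endhead
5&$A_{1,2}^{16}$&$AGL_4(2)$&32&$2A,2C,4C,6E,6G,8E$\\
16&$A_{3,2}^4A_{1,1}^4$&$W(D_4)$&32&$2A,2C,4C,6E,6G,8E$\\
25&$D_{4,2}^2C_{2,1}^4$&$\Z_2\times\FS_4$&8&$2A,2C,4C,6E,6G$\\
26&$A_{5,2}^2C_{2,1}A_{2,1}^2$&$\Dih_8$&18&$2A,2C,4C,8E$\\
31&$D_{5,2}^2A_{3,1}^2$&$\Dih_8$&16&$2A,2C,4C$\\
33&$A_{7,2}C_{3,1}^2A_{3,1}$&$\Z_2^2$&8&$2A,2C,4C$\\
38&$C_{4,1}^4$&$\FS_4$&2&$2A,2C,4D,6E$\\
39&$D_{6,2}C_{4,1}B_{3,1}^2$&$\Z_2$&4&$2A,2C$\\
40&$A_{9,2}A_{4,1}B_{3,1}$&$\Z_2$&10&$2A,4C$\\
44&$E_{6,2}C_{5,1}A_{5,1}$&$\Z_2$&6&$2A,2C$\\
47&$D_{8,2}B_{4,1}^2$&$\Z_2$&4&$2A,2C$\\
48&$C_{6,1}^2B_{4,1}$&$\Z_2$&2&$2A,4C$\\
50&$D_{9,2}A_{7,1}$&$\Z_2$&8&$2A,2C$\\
52&$C_{8,1}F_{4,1}^2$&$\Z_2$&1&$2A,2C$\\
53, 56, 62&$E_{7,2}B_{5,1}F_{4,1}$, $C_{10,1}B_{6,1}$, $B_{8,1}E_{8,2}$&1&&$2A$\\\hline
6&$A_{2,3}^6$&$\FS_6$&3&$3B,3D,6E,6G,6I$\\
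17&$A_{5,3}D_{4,3}A_{1,1}^3$&$\FS_3$&8&$3B,3D,6E$\\
27&$A_{8,3}A_{2,1}^2$&$\Z_2$&9&$3B,6G$\\
32&$E_{6,3}G_{2,1}^3$&$\FS_3$&1&$3B,3D,6E$\\
34, 45&$D_{7,3}A_{3,1}G_{2,1}$, $E_{7,3}A_{5,1}$&1&&$3B$\\\hline
2&$A_{1,4}^{12}$&$M_{12}$&2&$2C,4D,6G,6I,10F$\\
12&$B_{2,2}^6$&$\FS_5$&2&$2C,4D,6I,10F$\\
23&$B_{3,2}^4$&$\FA_4$&2&$2C,4F,6G$\\
29&$B_{4,2}^3$&$\FS_3$&2&$2C,4D,6I$\\
41&$B_{6,2}^2$&$\Z_2$&2&$2C,4F$\\
57&$B_{12,2}$&1&&$2C$\\
13&$D_{4,4}A_{2,2}^4$&$2.\FS_4$&9&$2C,4D,6G$\\
22&$C_{4,2}A_{4,2}^2$&$\Z_4$&5&$2C,4D$\\
36&$A_{8,2}F_{4,2}$&$\Z_2$&3&$2C,4D$\\\hline
7&$A_{3,4}^3A_{1,2}$&$\Z_2^2{:}\FS_3$&2&$4C,4D,4F,8E$\\
18&$A_{7,4}A_{1,1}^3$&$\Z_2$&8&$4C,8E$\\
19&$D_{5,4}C_{3,2}A_{1,1}^2$&$\Z_2$&8&$4C,4D$\\
28, 35&$E_{6,4}A_{2,1}C_{2,1}$, $C_{7,2}A_{3,1}$&1&&$4C$\\\hline
9&$A_{4,5}^2$&$\Z_2^2$&1&$5B,10F$\\
20&$D_{6,5}A_{1,1}^2$&1&&$5B$\\\hline
8&$A_{5,6}C_{2,3}A_{1,2}$&$\Z_2$&2&$6E,6G$\\
21&$C_{5,3}G_{2,2}A_{1,1}$&1&&$6E$\\\hline
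3&$D_{4,12}A_{2,6}$&$\FS_3$&1&$6G,6I$\\
14&$F_{4,6}A_{2,2}$&1&&$6G$\\\hline
11&$A_{6,7}$&1&&$7B$\\\hline
10&$D_{5,8}A_{1,2}$&1&&$8E$\\\hline
4&$C_{4,10}$&1&&$10F$\\\hline
\end{longtable}}

\paragraph{List of Notation.}\mbox{}

\noindent
\begin{tabular}{p{24mm}p{120mm}}
$L^*$, $L^\nu$, $L_\nu$&dual lattice, fixed sublattice, orthogonal complement of $L^\nu$ in $L$.\\
$M(1,\alpha)$&the Heisenberg module of highest weight $\alpha$.\\
$\sigma_h$&the inner automorphism $\exp(2\pi i\,h(0))$, for $h\in V_1$.\\
$V(g)$, $\rho(g)$&the irreducible $g$-twisted module and its lowest weight.\\
$X_{n,k}$&a simple Lie algebra of type $X_n$ and level $k$.\\
$\Dih_8$&the dihedral group of order $8$.\\
$v_p$&the $p$-adic valuation.
\end{tabular}

\section{Review.}\label{s:review}

\subsection{Holomorphic VOAs of central charge $24$.}\label{ss:hol}

Holomorphic VOAs are assumed to be strongly rational. Let $V\in\CV$. By
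\cite{DM1,DM2}, either $V\cong V_\Lambda$, or $V_1$ is semisimple of dimension
greater than $24$ and its Sugawara vector is the conformal vector of $V$.
Moreover, $V$ is a lattice VOA if and only if $\rank V_1=24$.

We use the following facts from \cite{H,BLS} (and from \cite{DN} for lattice
VOAs). Let $\Fh$ be a Cartan subalgebra of $V_1$, with the form given by
$a_1b=\pair ab\mathbf 1$. The double commutant of $\Fh$ is a lattice VOA $V_L$,
and the $\Fh$-weights of $V$ form $L^*$. The commutant of $\Fh$ is
$V_{\Lambda_\nu}^{\hat\nu}$ with $\nu=\nu_V$, and $\det L=\CD(\nu_V)$. The level
of $L$ is $2m_V$ in the families $2C,6G,10F$, and $m_V$ in the others. In family
$2C$ we have $L\subset2L^*$. In family $4C$ we have
$L^*/L\cong\Z_2^2\times\Z_4^6$.

Suppose that $V_1$ is semisimple, and let $P\subset\Fh$ be its coweight lattice.
The automorphisms acting trivially on $V_1$ form the group
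$I(V)=\{\sigma_h\mid h\in P\}\cong P/L$, whose order we denote by $\kappa$. The
outer automorphism group $\Out V$ embeds in the automorphism group of the Dynkin
diagram of $V_1$. Since $\Aut V$ is a linear algebraic group \cite{DG}, every
element of $\Out V$ has a lift of finite order.

\subsection{Simple currents and the orbifold construction.}\label{ss:orb}

We call a strongly rational VOA $U$ \emph{pointed} if all its irreducible
modules are simple currents and all of them except $U$ have positive lowest
weight. We quote the following from \cite{EMS}. For such $U$, the group
$A=\Irr U$ carries the nondegenerate quadratic form $q_A$ given by weights
modulo $\Z$; let $b_A$ be its bilinear form. The $S$-matrix is
$|A|^{-1/2}e^{-2\pi i\,b_A}$. Each isotropic subgroup $I$ defines a pointed
extension of $U$, unique up to isomorphism, with $\Irr=I^\perp/I$.

\begin{lem}
If $V\in\CV$ and $g\neq1$ has finite order, then $\rho(g)>0$.
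\end{lem}

\begin{proof}
For $V_\Lambda$ this follows from the explicit twisted modules (see
\cite{MS}). Otherwise $V(g)$ is a sum of integrable highest weight modules over
the twisted affinization of $V_1$ \cite{Li}. These are unitary
\cite[Chapter 11]{K}, and the Virasoro operators are the Sugawara operators.
Hence $\rho(g)\geq0$, and a vector of weight $0$ is killed by $L(-1)$. Such a
vector generates a copy of $V^g$, which does not occur in $V(g)$ \cite{DRX}.
\end{proof}

Let $B\subset\Aut V$ be finite abelian. Then $V^B$ is strongly rational
\cite{CM}. If the projective action of $B$ on each $V(b)$, $b\in B$, is by
commuting operators, then $V^B$ has $|B|^2$ irreducible modules, all of quantum
dimension $1$ \cite{DRX}. In that case $V^B$ is pointed \cite{DJX}.

Let $g$ have order $n$. The irreducible $V^g$-modules in $V(g^{\pm1})$ are those
whose pairing with the $e^{2\pi i/n}$-eigenspace of $g$ in $V$ is $\pm1/n$, up
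to a sign convention \cite{EMS}. One says that $g$ has \emph{type $0$} if
$n\rho(g)\in\Z$. This holds if and only if the subgroup of $\Irr V^g$ defining
$V$ has an isotropic complement. The complement is then unique, and it defines
the $\Z_n$-orbifold $V^{\orb(g)}$. Conversely, $V$ is a $\Z_n$-orbifold of
$V^{\orb(g)}$ with the same fixed subVOA.

\subsection{The Conway group and Niemeier lattices.}\label{ss:co}

The lattices $\Lambda^\nu$ are listed in \cite{HL}; see also
\cite[Appendix C]{PV}. The rank $r$ is even, and $\CD$ has the same prime
divisors as $|\nu|$. Every class with $r>8$ belongs to $\CS$. The classes outside
$\CS$ that we need have the following invariants.
\begin{equation}\label{eq:co}
\begin{array}{l|l}
&\CD\\\hline
r=8&2^{10},\ 2^{12}\\
r=6&2^{14},\ 3^7,\ 2^83^3,\ 2^23^7,\ 2^83^7\\
r=4,\ |\nu|=6&2^63^4,\ 2^43^6\\
r=4,\ |\nu|=12&2^83^4,\ 2^63^5,\ 2^{10}3^3,\ 2^{10}3^4,\ 2^{10}3^5\\
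r=4,\ |\nu|=10&2^65^3,\ 2^25^5,\ 2^65^5
\end{array}
\end{equation}
This list is complete for $r\geq6$, and for $r=4$ when the primes dividing
$|\nu|$ are $\{2,3\}$ or $\{2,5\}$. In particular, each class in $\CS$ is
determined among all classes by $(r,\CD)$.

For a Niemeier lattice $N\neq\Lambda$, let $H(N)\cong\Out V_N$ be the stabilizer
of a set of simple roots. The cycle shapes of $H(N)$ on the simple roots are
tabulated in \cite{CDH}, and Table \ref{t:lat} lists exactly those which lie in
$\CS$. The other shapes that occur are
\begin{equation}\label{eq:shapes}
\begin{gathered}
4^28^2,\quad 2\cdot4\cdot6\cdot12,\quad 12^2,\quad 4\cdot20,\quad
1\cdot3\cdot5\cdot15,\\
1\cdot2\cdot7\cdot14,\quad 3\cdot21,\quad 1^211^2,\quad 2\cdot22,\quad 1\cdot23.
\end{gathered}
\end{equation}
The shapes $6^4$, $2\cdot4\cdot6\cdot12$ and $12^2$ occur only for $A_1^{24}$,
$A_2^{12}$, $A_4^6$, $D_4^6$ and $A_8^3$.

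\begin{lem}\label{lem:umbral}
For $\mu\in H(N)$ there is $\nu\in\Co_0$ of the same shape with
$\det\Lambda^\nu=\det N^\mu$.
\end{lem}

\begin{proof}
Let $\rho_N$ be the Weyl vector and $\hh$ the Coxeter number. In
$N\oplus\mathrm{II}_{1,1}$, the vectors $(\rho_N;\hh,\hh+1)$ and $(0;1,-1)$ are
fixed by $\mu$ and span a unimodular plane. Its orthogonal complement is
$\Lambda$ \cite{Bo,CS}. The restriction $\nu$ of $\mu$ to $\Lambda$ satisfies
$\Lambda_\nu=N_\mu$.
\end{proof}

\section{Lorentzian data and their cusps.}\label{s:data}

\subsection{Main result of \S\ref{s:data}.}\label{ss:def}

A \emph{Lorentzian datum} $\CM$ of rank $r\geq1$ consists of
\begin{itemize}
\item a pointed VOA $C$ of central charge $24-r$ with $C_1=0$, for which we put
$A=\Irr C$ and $\CD=|A|$;
\item an even lattice $\Gamma$ of signature $(r+1,1)$;
\item a surjective homomorphism $\Gamma^*\to A$, $\lambda\mapsto[\lambda]$, with
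kernel $\Gamma$ and with $q_A([\lambda])\equiv-\pair\lambda\lambda/2$.
\end{itemize}
We write $C^\lambda$ for the module $[\lambda]$.

Let $e\in\Gamma$ be primitive and isotropic. Put $Y=\Gamma^*\cap e^\perp$ and
define $m$ by $Y\cap\Q e=\Z e/m$. Let $\lambda\mapsto\ol\lambda$ be the
projection to the positive definite space $e^\perp/\Q e$, and let $K$ be the
image of $\Gamma\cap e^\perp$. Since $e$ is primitive, $\Gamma^*=Y\oplus\Z w$ with
$\pair we=1$. It follows that $\ol Y=K^*$ and
\begin{equation}\label{eq:det}
\CD=m^2\det K.
\end{equation}
Note that $K^*/K$ is a subquotient of $A$. The image of $Y$ in $A\times K^*/K$ is
isotropic of order $m\det K$. Hence it defines a holomorphic extension of
$C\otimes V_K$, namely
\[
V_e=\bigoplus_{\lambda\in Y/\Z e}C^\lambda\otimes M(1,\ol\lambda)\in\CV .
\]
We call $V_e$ a \emph{cusp} of $\CM$.

For an isotropic $y\in\Gamma\otimes\Q$ with $\pair ye=1$, let $g_y\in\Aut V_e$ act
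on the $\lambda$-summand as $e^{2\pi i\pair y\lambda}$. Since $C_1=0$, the space
$\Ft_e=K\otimes\mathbb C$ is a Cartan subalgebra of $(V_e)_1^{g_y}$. Identify
$K\otimes\Q$ with $\{e,y\}^\perp$. The other choices of $y$ are
\begin{equation}\label{eq:y}
y'=y+h-\tfrac12\pair hh e\quad(h\in K\otimes\Q),\qquad\text{and}\qquad
g_{y'}=g_y\sigma_h .
\end{equation}

\begin{thm}\label{thm:data}
Let $V\in\CV$, let $g\in\Aut V$ have finite order, and let $\Ft\neq0$ be a Cartan
subalgebra of $V_1^g$.
\begin{enumerate}
\item[(1)] Up to isomorphism, there is a unique datum $\CM(V,g)$ with vectors
$e,y$ such that $(V_e,g_y,\Ft_e)\cong(V,g,\Ft)$.
\item[(2)] We have $\CM(V,g)\cong\CM_\nu:=\CM(V_\Lambda,\hat\nu)$ for some
$\nu\in\Co_0$ with $\Lambda^\nu\neq0$, where $\hat\nu$ is a standard lift.
\item[(3)] Two members of $\CV$ are adjacent if and only if they are cusps of the
same $\CM_\nu$.
\end{enumerate}
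\end{thm}

The choice of $\Ft$ does not matter, since any two choices are conjugate under
the centralizer of $g$.

\subsection{Proof of Theorem \ref{thm:data}\,(1).}\label{ss:constr}

The centralizer $\Fh$ of $\Ft$ in $V_1$ is a $g$-stable Cartan subalgebra with
$\Fh^g=\Ft$ \cite[Lemma 8.1]{K}. Let $L\subset\Fh$ be as in \S\ref{ss:hol} and put
$K=L^g$. The $\Ft$-weights of $V$ form the projection of $L^*$, which is $K^*$.
Put
\[
T=\{\sigma_h\mid h\in K\otimes\R\},\qquad G=T\langle g\rangle,\qquad m=|G/T|.
\]
Give $(K\otimes\Q)\oplus\Q e\oplus\Q y$ the form for which $e,y$ are isotropic,
orthogonal to $K$, and satisfy $\pair ey=1$. Let $Y$ be the set of $\alpha+ae$
such that $G$ has a character of $\Ft$-weight $\alpha$ with value $e^{2\pi ia}$ at
$g$. Then $Y/\Z e$ is the character group of $G$, and $Y\cap\Q e=\Z e/m$. By
\cite{DLM}, the eigenspaces of $G$ are nonzero and of the form
$C^\lambda\otimes M(1,\ol\lambda)$. Here $C$ is the commutant of $\Ft$ in $V^g$,
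and each $C^\lambda$ is an irreducible $C$-module. Clearly $C_1=0$.

Let $B\subset G$ be the subgroup acting trivially on $V_K$. The automorphism $g$
acts on $V_K$ as an element of $T$, so $|B|=m\det K$. Also $V^B=C\otimes V_K$. On
$V(b)$, $b\in B$, the elements of $T$ lift to the operators $e^{2\pi ih(0)}$.
These commute with a lift of $g$, because $g$ fixes $\Ft$. By \S\ref{ss:orb},
$C\otimes V_K$ is pointed with $|B|^2$ irreducible modules. Hence $C$ is pointed
and $|A|=m^2\det K$.

Since $V$ is a simple current extension of $V^B$, the map
$\lambda\mapsto[\lambda]=C^\lambda$ is a homomorphism $Y\to A$ with
$q_A([\lambda])\equiv-\pair\lambda\lambda/2$. Let $Y_0\subset Y$ correspond to the
characters occurring in $V_K$, so that $Y_0/\Z e\cong K$ and $|Y/Y_0|=|B|$. If
$[\lambda]=0$, then $\pair{\ol\lambda}{K^*}\subset\Z$. So $\ol\lambda\in K$, and
the corresponding $V^B$-module is $V^B$ itself. Thus $Y_0$ is the kernel of
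$Y\to A$. In particular $x=[e/m]$ has order $m$. The image of $Y$ lies in
$x^\perp$, and by counting it equals $x^\perp$.

Consider the pairs $(w,s)$, with $w\in y+(K\otimes\Q)+\Q e$ and $s\in A$, that
satisfy
\begin{equation}\label{eq:w}
b_A(s,[\lambda])\equiv-\pair w\lambda\quad(\lambda\in Y),\qquad
q_A(s)\equiv-\pair ww/2 .
\end{equation}
Such a pair exists. Indeed, choose $s$ with $b_A(s,x)\equiv-1/m$. The homomorphism
$\lambda\mapsto-b_A(s,[\lambda])-\pair y\lambda$ from $Y$ to $\Q/\Z$ vanishes on
$e/m$. So it is given by a vector $u\in K\otimes\Q$. Take $w=y+u+ce$, where $c$ is
chosen to satisfy the second condition.

Any two pairs differ by $(\lambda,[\lambda])$ for some $\lambda\in Y$. Indeed,
their $s$-components differ by an element of $x^\perp$, so we may assume that
these agree. Then $\ol{w-w'}\in K$. After subtracting an element of $Y_0$ we have
$w-w'\in\Q e$, and the second condition gives $w-w'\in\Z e$.

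Thus the lattice $\Gamma'=Y\oplus\Z w$ and the surjection $\Gamma'\to A$ with
$w\mapsto s$ do not depend on the pair. By \eqref{eq:w}, the kernel $\Gamma$ is
even and $\pair\Gamma{\Gamma'}\subset\Z$. Since $|\det\Gamma'|=1/|A|$ and
$[\Gamma':\Gamma]=|A|$, we get $\Gamma'=\Gamma^*$. This is the required datum. Any
datum with $(V_e,g_y,\Ft_e)\cong(V,g,\Ft)$ has the same $C$ and the same map
$Y\to A$, and it contains a pair satisfying \eqref{eq:w}. This proves
uniqueness. \qed

\subsection{Two cusps of one datum.}\label{ss:two}

Let $e,f\in\Gamma$ be primitive isotropic vectors with $n'=\pair ef>0$. Put
$y=f/n'$ and $g=g_y\in\Aut V_e$, and let $n$ be the order of $g$.

\begin{prop}\label{prop:two}
Let $k$ be the order of $n\rho(g)$ in $\Q/\Z$. Then $n'=nk$, the automorphism
$g^k$ has type $0$, and $V_f\cong V_e^{\orb(g^k)}$.
\end{prop}

\begin{proof}
Put $\Pi=\Q e+\Q f$, $J=\Gamma\cap\Pi$ and $K_0=\Gamma\cap\Pi^\perp$. Then $J^*$ is
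the projection of $\Gamma^*$ to $\Pi$. We have $J^*\cap\Q e=\Z e/n$ and
$\pair{J^*}e=\Z$. So $J^*$ has a basis $e/n$, $y+be$ for some $b\in\Q$, and
$|J^*/J|=n^2$.

The VOA $U=V_e^g$ is the sum of the $C^\lambda\otimes M(1,\lambda)$ over
$\lambda\in\Gamma^*\cap\Pi^\perp$. It is the extension of $C\otimes V_{K_0}$ defined
by the image of $\Gamma^*\cap\Pi^\perp$ under the map
\[
\Gamma^*\to A\times K_0^*/K_0,\qquad
\lambda\mapsto([\lambda],\lambda_{\Pi^\perp}).
\]
This map has kernel $J\oplus K_0$, and $q$ takes the value
$-\pair{\lambda_\Pi}{\lambda_\Pi}/2$ on the image of $\lambda$. So it induces an
injection $J^*/J\to\Irr U$, $\mu\mapsto U^\mu$, which reverses the sign of the
quadratic form. It is bijective, since both groups have order $n^2$. By
construction,
\[
V_e=\bigoplus_{\mu\in(J^*\cap\Q e)/\Z e}U^\mu,\qquad
V_f=\bigoplus_{\mu\in(J^*\cap\Q f)/\Z f}U^\mu .
\]

The module $U^{y+be}$ lies in $V_e(g^{\pm1})$. Hence $n\rho(g)\equiv-nb$ modulo
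$\Z$, and $J^*\cap\Q f=\Z ky$. Since $V_f$ is holomorphic, $ky$ has order $n$
modulo $J$, which gives $n'=nk$. The vector $ny-nbe$ lies in $J$, so its norm
$-2n^2b$ is even and $k\mid n$. The module $U^{iky}$ occurs in $V_e$ if and only if
$\pair{iky}{e/n}\in\Z$, that is, $n\mid ik$. Thus the two subgroups of $J^*/J$
meet in a subgroup of order $k$, and this subgroup defines $V_e^{g^k}$. Their
images in $\Irr V_e^{g^k}$ are complementary isotropic subgroups. The assertion
now follows from \S\ref{ss:orb}.
\end{proof}

\subsection{A dimension formula for all types.}

Let $B_2(a)=a^2-a+1/6$. For a linear map $g$ of finite order on a
finite-dimensional space, put $\beta(g)=6\sum B_2(a)$. Here the sum runs over the
eigenvalues $e^{2\pi ia}$, $0\leq a<1$, counted with multiplicity. If $g$ has
cycle shape $\prod t^{b_t}$, then $\beta(g)=\sum b_t/t$. For an automorphism of a
VOA, $\beta$ refers to its action on the weight one space. For $k=1$, the next
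formula is that of M\"oller and Scheithauer \cite{MS}. Like them, we pair the
characters with an Eisenstein series.

\begin{prop}\label{prop:dim}
In the setting of \S\ref{ss:two},
\[
\dim(V_f)_1=24+n'\beta(g)
-24n'\sum_{\substack{cy+ae\in J^*\\ c>0,\ a>0}}a\,\dim(U^{cy+ae})_{1-ca}.
\]
\end{prop}

\begin{proof}
Let $\chi_\mu(\tau)$ be the character of $U^\mu$, and put $q=e^{2\pi i\tau}$. Then
$\chi_{-\mu}=\chi_\mu$ and
\[
\chi_\mu(\tau+1)=e^{-\pi i\pair\mu\mu}\chi_\mu(\tau),\qquad
\chi_\mu(-1/\tau)=\frac1n\sum_{\mu'\in J^*/J}e^{2\pi i\pair\mu{\mu'}}\chi_{\mu'}(\tau).
\]
For $c,d\in\Z$ put
\[
Z(c,d;\tau)=\sum_{a\in\Q/\Z,\ cy+ae\in J^*}e^{-2\pi ida}\chi_{cy+ae}(\tau).
\]
The first rule gives $Z(c,d;\tau+1)=Z(c,c+d;\tau)$. In the second rule, summing
over $a$ removes all $\mu'$ with $\pair{\mu'}e\not\equiv d$ modulo $n$. This gives
$Z(c,d;-1/\tau)=Z(d,-c;\tau)$. The function $Z$ has period $n'$ in both $c$ and
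$d$. Averaging over $d$ keeps only the terms with $a=0$, so the mean value of $Z$
is $\chi_{V_f}/n'$.

Define, summing first over $d$ and omitting $(c,d)=(0,0)$,
\[
F(\tau)=\sum_c\sum_d\frac{Z(c,d;\tau)-\chi_{V_f}(\tau)/n'}{(c\tau+d)^2}.
\]
This is a finite combination of the weight $2$ Eisenstein series of level $n'$.
The non-modular terms in their transformation laws are all equal
\cite[\S4.6]{DS}, and they cancel because the numerators have mean zero. So $F$
is a weakly holomorphic modular form of weight $2$ for $SL_2(\Z)$. Therefore its
constant term vanishes.

We compute this constant term. For $0\leq a<1$ and $c>0$ we have
\[
\sum_{d\neq0}\frac{e^{-2\pi ida}}{d^2}=2\pi^2B_2(a),\qquad
\sum_d\frac{e^{-2\pi ida}}{(c\tau+d)^2}
=-4\pi^2\sum_{a'\in a+\Z,\ a'>0}a'q^{ca'} .
\]
So the terms of $Z$ with $c=0$ contribute $\pi^2\beta(g)/3$. Those with $c\neq0$
contribute $-8\pi^2$ times the sum in the statement. Finally
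$\sum_c\sum_d(c\tau+d)^{-2}=\frac{\pi^2}3(1-24q-\cdots)$, so the subtracted term
contributes $-\pi^2(\dim(V_f)_1-24)/(3n')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:data}\,(2) and (3).}

\begin{lem}\label{lem:strange}
If $V_1$ is semisimple, then $\beta(g\sigma_h)=0$ for some $h\in K\otimes\Q$.
\end{lem}

\begin{proof}
Suppose that $g$ permutes $\ell$ simple ideals cyclically, and let $\Fs$ be one of
them. Since $\sum_{i=0}^{\ell-1}B_2((a+i)/\ell)=B_2(a)/\ell$, these ideals
contribute $\beta(g^\ell|_\Fs)/\ell$. We may vary $h$ independently on each orbit of
ideals. By \cite[\S\S8.5--8.6]{K}, we can then make $g^\ell|_\Fs$ conjugate to any
given automorphism of finite order in the same outer class. So it suffices to
find an element with $\beta=0$ in each outer class of $\Fs$.

In the inner class take $\exp(2\pi i\ad\rho_\Fs/h^\vee)$, where $\rho_\Fs$ is the
Weyl vector. Here $\beta=0$ is the very strange formula \cite[(12.3.6)]{K}. In an
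outer class, take the automorphism whose Kac coordinates are proportional to the
norms of the simple roots of the twisted affine algebra. Its eigenvalues are read
off from the degrees of the roots, and give the following cycle shapes on $\Fs$.
\[
\begin{array}{l|l}
A_{2l}^{(2)}&1^{-1}\,2^2\,4^{-1}\,(2l+1)^1\,(4l+2)^{l-2}\,(8l+4)^1\\
A_{2l-1}^{(2)}&1^{-1}\,2^2\,4^{-1}\,(4l)^l\\
D_{l+1}^{(2)}&1^{-1}\,2^1\,l^1\,(2l)^{l-3}\,(4l)^2\\
E_6^{(2)}&1^{-1}\,2^1\,3^1\,4^1\,6^{-1}\,8^{-1}\,12^1\,24^3\\
D_4^{(3)}&1^{-1}\,2^1\,3^2\,6^{-1}\,9^{-1}\,18^2
\end{array}
\]
In each row $\sum b_t/t=0$.
\end{proof}

We first show that $\CM(V,g)$ has $V_\Lambda$ as a cusp. We may assume that $V_1$
is semisimple. Take $h$ as in Lemma \ref{lem:strange} and $y'$ as in
\eqref{eq:y}, and let $f\in\Gamma$ be primitive on the ray through $y'$.
Proposition \ref{prop:dim} gives $\dim(V_f)_1\leq24$. Since $V_f\in\CV$, we get
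$V_f\cong V_\Lambda$.

By part (1), $\CM(V,g)\cong\CM(V_\Lambda,g')$ for some $g'$ of finite order. Up to
conjugacy $g'=\hat\nu\sigma_h$ with $h\in\Lambda^\nu\otimes\Q$
\cite[Proposition 3.2]{MS}. By \eqref{eq:y}, this datum is $\CM_\nu$. This proves
(2).

Any two cusps of a datum are adjacent by Proposition \ref{prop:two}. Conversely,
let $V'=V^{\orb(g)}$. If both VOAs are $V_\Lambda$, there is nothing to prove.
Otherwise we may assume by symmetry that $V_1$ is semisimple, so that
$V_1^g\neq0$. Then $V'$ is a cusp of $\CM(V,g)$ by Proposition \ref{prop:two}, and
(3) follows from (2). \qed

\begin{rem}
If $V_1=0$ and $V'$ is a cyclic orbifold of $V$, then $V'_1$ has a
fixed-point-free automorphism of finite order. Hence $V'_1=0$ or
$V'\cong V_\Lambda$. So $V_\Lambda$ is the only member of $\CV$ adjacent to the
moonshine VOA \cite{FLM}. The uniqueness of the moonshine VOA, announced in
\cite{U}, is not used in this paper.
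\end{rem}

\section{The adjacency relation.}\label{s:graph}

\subsection{Main result of \S\ref{s:graph}.}

\begin{thm}\label{thm:graph}
\begin{enumerate}
\item[(1)] If $\nu\in\Sigma_0(V)$, then $V$ is a cusp of $\CM_\nu$.
\item[(2)] If $V,V'\in\CV$ are cusps of the same datum, then
$\Sigma_0(V)\cap\Sigma_0(V')\neq\emptyset$.
\end{enumerate}
\end{thm}

Together with Theorem \ref{thm:data}, this gives Theorem \ref{i1}. We do not claim
that $\Sigma_0(V)$ contains every $\nu\in\CS$ for which $V$ is a cusp of
$\CM_\nu$. Part (1) is proved in \S\S\ref{ss:tech}--\ref{ss:rest}, along with some
restrictions that are used for part (2) in \S\ref{ss:conv}.

\subsection{Some technical lemmas.}\label{ss:tech}

From now on $g$ has finite order, and $r,\CD$ are the invariants of $\CM(V,g)$. We
write $\pi$ for the set of primes dividing $\CD$. We say that $g$ \emph{has class}
$\nu$ if $\CM(V,g)\cong\CM_\nu$.

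\begin{lem}\label{lem:lat}
Let $N$ be a Niemeier lattice, and let $g\in\Aut V_N$ have outer class $\mu$. Then
$r=\rank N^\mu$ and $\CD=|\mu|^2\det N^\mu$.
\end{lem}

\begin{proof}
In \S\ref{ss:constr} we have $K=N^\mu$, and $m$ is the order of $g$ on $V_{N_\mu}$.
As $\mu$ is fixed-point-free on $N_\mu$, this restriction of $g$ is conjugate to a
standard lift. For $\alpha\in N_\mu$ we have $\sum_i\pair\alpha{\mu^i\alpha}=0$. So
if $|\mu|$ is even, then $\pair\alpha{\mu^{|\mu|/2}\alpha}$ is even. Hence the lift
has order $|\mu|$ (see \cite[\S2]{HM1}). Now use \eqref{eq:det}.
\end{proof}

In particular, $\CM_\nu$ has the invariants $(r,\CD)$ of $\nu$. By Theorem
\ref{thm:data} and \S\ref{ss:co}, \emph{the invariants of any $g$ are those of a
class of $\Co_0$, and if they are those of $\nu\in\CS$, then $g$ has class $\nu$.}
It follows that the identity has class $\nu_V$. With Lemma \ref{lem:umbral}, it
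also follows that Theorem \ref{thm:graph}\,(1) holds for lattice VOAs.

Let $V_1$ be semisimple. Let $\bar g\in\Out V$ be the image of $g$ and $m_0$ its
order. Then $r$ is the number of orbits of $\bar g$ on the nodes of the Dynkin
diagram. So $\bar g$ is an even permutation of the nodes, and $r\neq14$. Put
\[
\delta=m_0^2\det P^{\bar g}.
\]
An orbit of $\ell$ simple ideals of level $k$ is called \emph{flipped} if
$\bar g^\ell$ acts on one of its diagrams with order $2$. If the orbit carries $s$
orbits of nodes, then it contributes the factor $(k\ell)^sc$ to $\det P^{\bar g}$,
where $c$ is as follows.
\[
\begin{array}{c|ccccc|ccc|c}
&\multicolumn{5}{c|}{\bar g^\ell\text{ trivial}}&\multicolumn{3}{c|}{\text{flipped}}&\text{triality}\\
&A_s&B_s&C_s&D_s&F_4&A_{2s}&A_{2s-1}&D_{s+1}&D_4\\\hline
c&1/(s+1)&1&2^{s-2}&1/4&4&2^s&2^{s-2}&1&3
\end{array}
\]

\begin{lem}\label{lem:delta}
\begin{enumerate}
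\item[(1)] We have $\CD=j^2\delta$, where $j$ divides the order of the centralizer
of $g$ in $I(V)$. In particular $j\mid\kappa$. If $P^{\bar g}\not\subset L$, then
$j>1$.
\item[(2)] The set $\pi$ consists of the primes dividing $m_0m_V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the notation of \S\ref{ss:constr}. The image of $G$ in $\Aut V_1$ has
$m_0$ components \cite[Proposition 8.1]{K}. So the group $G\cap I(V)$ has order
$j=(m/m_0)[P^{\bar g}:K]$, and it commutes with $g$. Now apply \eqref{eq:det}.

(2) Since $g^{m_0}$ is trivial on $\Fh$, we have $g^{m_0}=\sigma_u$ with $u\in\Fh$,
and $gu\equiv u$ modulo $L$. Hence $g^{m_0^2}\in T$, so that $m_0\mid m\mid m_0^2$.
If $p\nmid m_0m_V$, then $K\otimes\Z_p$ is an orthogonal summand of the unimodular
lattice $L\otimes\Z_p$. So $p\nmid\CD$.

It remains to treat $p\mid m_V$. By inspection of Table \ref{t:non}, $V_1$ has a
simple root $\alpha$ with $\pair\alpha\alpha/2=1/t$ and $p\mid t$. Its projection
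$\ol\alpha\in K^*$ satisfies $\pair{\ol\alpha}{\ol\alpha}/2=1/t'$ with $t\mid t'$. So
$q_A$ takes the value $-1/t'$, and $p\mid\CD$.
\end{proof}

We use the following consequences of \S\ref{ss:co} without further comment.
\begin{itemize}
\item If $\pi=\{2\}$, then $r=12$ gives $2C$ and $r=10$ gives $4C$. Further, $r=8$
with $2^{14}\mid\delta$ gives $4D$, and $r=6$ with $\delta$ a non-square gives $8E$.
\item If $\pi=\{3\}$, then $r\neq10$, and $r=8$ gives $3D$.
\item If $\pi=\{2,3\}$, then $r\leq8$, and $r=8$ gives $6E$. For $r=6$ the number
$\CD$ is a non-square, and $v_3(\CD)=5$ gives $6G$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:graph}\,(1): Family $2A$.}

\begin{prop}\label{prop:2A}
Theorem \ref{thm:graph}\,(1) holds in family $2A$. Moreover:
\begin{enumerate}
\item[(a)] Except for Nos.\,5, 16, 25, 26, 31, 38, every $g$ has class in
$\Sigma_0(V)$.
\item[(b)] For No.\,38 we have $r\neq6$, and $r=8$ if $3\mid m_0$.
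\item[(c)] For Nos.\,25 and 31, no $g$ has class $8E$.
\end{enumerate}
\end{prop}

\begin{proof}
For Nos.\,39, 47, 50 and 52 the only even involution of the diagram has $r=12$,
and for No.\,48 it has $r=10$. For No.\,33 the three even involutions have
$r=10,12,12$. For No.\,44, the condition $r\neq14$ forces both possible flips, so
$r=12$. For No.\,40 the involution flips $A_9$, since $r\neq14$. It also flips
$A_4$, since otherwise $v_5(\delta)$ is odd. So $r=10$. This proves (a).

\emph{No.\,38.} A transposition, a double transposition, a $3$-cycle and a
$4$-cycle have $r=12,8,8,4$. The second has $\delta=2^{14}$. So the first three give
$2C$, $4D$ and $6E$, and (b) holds.

\emph{No.\,5.} A faithful action of $AGL_4(2)$ on $16$ points is the affine action,
and $\delta=m_0^2\prod t^{b_t}$ for the shape $\prod t^{b_t}$. The group $GL_4(2)$
contains the shapes $1^82^4$, $1^42^6$, $1^43^4$, $1^22^13^26^1$ and $1^22^14^3$.
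They give $2C$, $4C$, $6E$, $6G$ and $8E$.

\emph{No.\,16.} An element $\omega$ of order $3$ has $r\leq8$. So it acts as a
$3$-cycle both on the $A_3$'s and on the $A_1$'s, and gives $6E$. The centre
$\langle z\rangle$ of $W(D_4)$ is its unique minimal normal subgroup, so $z$
preserves every ideal. Since $z$ is even and commutes with $\omega$, it flips all
four $A_3$'s, and gives $2C$. Then $z\omega$ has $r=6$ and $\delta=2^43^5$, and gives
$6G$.

The action on $A_3^4$ embeds $\Out V$ in $\Z_2\wr\FS_4$ with index $2$. The image
is the usual $W(D_4)$, because each of the other two subgroups of index $2$ has an
element of order $8$ or a quotient of order $3$. An element flipping exactly two
$A_3$'s and preserving the others moves some $A_1$, since $r\neq14$. Hence the group
$E\cong\Z_2^3$ of even flips induces the Klein four-group on the $A_1$'s. Take an
element which acts as a $4$-cycle on the $A_3$'s. This orbit is not flipped, so the
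element is odd on the $A_1$'s. Multiplying by an element of $E$, we make it a
transposition there. It then has $r=6$ and $\delta=2^9$, and its square has $r=10$.
This gives $8E$ and $4C$.

\emph{No.\,25.} An element $\omega$ of order $3$ has $r\leq8$. So it acts by
triality on both $D_4$'s and as a $3$-cycle on the $C_2$'s, and gives $6E$. The
group $\FS_3\wr\Z_2$ has a normal Sylow $3$-subgroup. Hence the Klein subgroup of
$\FA_4\subset\Out V$ moves only the $C_2$'s, and gives $2C$. It follows that $\FS_4$
acts naturally on the $C_2$'s and that the central involution $z$ fixes them. Since
$z$ commutes with $\omega$, it interchanges the $D_4$'s. Then $z\omega$ has $r=6$ and
$v_3(\delta)=5$, and gives $6G$. For a transposition $t\in\FS_4$, one of $t$ and $zt$
interchanges the $D_4$'s and has $r=10$. This gives $4C$. For a $2$-element, $r$ is
even only if no orbit is flipped or both $D_4$'s are preserved and flipped. So
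$\delta$ is a square.

\emph{No.\,26.} Let $\bar g$ have order $4$. It has order $4$ on $A_5^2$, since
otherwise $\bar g^2$ has $r=14$. It also has order $4$ on $A_2^2$. Otherwise, by
parity, it flips exactly one $A_2$, and $v_3(\delta)$ is odd. So $r=6$ and
$\delta=2^{13}$, while $\bar g^2$ has $r=10$. This gives $8E$ and $4C$. Also $\Out V$
maps isomorphically onto the diagram groups of $A_5^2$ and of $A_2^2$. An involution
flipping exactly one $A_5$ has $r=12$ or $13$, and so gives $2C$.

\emph{No.\,31.} Since $r\neq14$, the square of an element of order $4$ flips all
four ideals, and gives $2C$. So $\Out V$ maps isomorphically onto the diagram groups
of $D_5^2$ and of $A_3^2$. An involution flipping exactly one $D_5$ interchanges the
$A_3$'s, since $r\neq14$. Hence an involution interchanging the $D_5$'s flips exactly
one $A_3$, and gives $4C$. Finally, $r=6$ only if both pairs of ideals are flipped
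orbits, and then $\delta$ is a square.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}\,(1): Family $3B$.}

\begin{prop}\label{prop:3B}
Theorem \ref{thm:graph}\,(1) holds in family $3B$. Except for No.\,6, every $g$ has
class in $\Sigma_0(V)$. For No.\,6 we have $(r,\CD)\neq(4,2^63^5)$.
\end{prop}

\begin{proof}
Recall that $r\neq10$ in this family.

\emph{Nos.\,17 and 32.} An element of order $3$ has $r\geq8$, so $r=8$ and it gives
$3D$. An involution inverts such an element. Since $r\neq10$, it also flips $A_5$,
respectively $E_6$. So it has $r=8$ and gives $6E$.

\emph{No.\,27.} The involution flips $A_8$, since $r\leq8$. Let $\varpi$ be the first
fundamental coweight of $A_{8,3}$. Then $(1-\bar g)\varpi$ has norm $14/3$ and is not
in $L$. So $g$ does not centralize $I(V)$, and $j\mid3$. If $\bar g$ is trivial on
$A_2^2$, then $r=8$ and $\delta=2^63^2$, so that $\CD\neq2^63^6$. If it flips both
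$A_2$'s, then $r=6$ and $\delta$ is a square. Both cases are impossible, so $\bar g$
interchanges the $A_2$'s and $\delta=2^83^3$. The lattice $P^{\bar g}$ contains a
vector of norm $4/3$, so $j=3$. This gives $6G$.

\emph{No.\,6.} The group $\FS_6$ has no nontrivial normal $2$-subgroup, so it permutes
the six ideals faithfully. The stabilizer $\FS_5$ of an ideal acts on its diagram by
the sign character, since otherwise a transposition has $r=10$. Hence an orbit is
flipped exactly when its length is odd and the permutation is odd. For the cycle
types on the ideals we obtain:
\[
\begin{array}{c|cccccccc}
\text{type}&1^33&1^22^2&1^42&2^3&1\cdot2\cdot3&2\cdot4&1^24&6\\\hline
r&8&8&6&6&4&4&4&2\\
\delta&&&2^83^5&&2^63^6&2^{10}3^2&2^{10}3^3&
\end{array}
\]
The first two types give $3D$ and $6E$. The $\FS_6$-module $I(V)\cong\Z_3$ is a
quotient of the module induced from the sign character of $\FS_5$. So odd
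permutations invert it, and they have $j=1$. Thus the types $1^42$ and
$1\cdot2\cdot3$ give $6G$ and $6I$. The remaining types have odd order, so the last
assertion follows from the table.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}\,(1): Family $2C$.}

\begin{prop}\label{prop:2C}
Theorem \ref{thm:graph}\,(1) holds in family $2C$. Moreover:
\begin{enumerate}
\item[(a)] No $g$ has class $4C$ or $8E$.
\item[(b)] If $3\mid m_0$, then $r\leq6$, and $r\leq4$ for Nos.\,12 and 29.
\item[(c)] For Nos.\,23, 41 and 57 we have $r\in\{6,12\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $L\subset2L^*$, the group $K^*/K$ has $2$-rank $r$. It is a subquotient of $A$.
For the class $4C$, the group $A\cong\Z_2^2\times\Z_4^6$ has $2$-rank $8$. Hence
$r\neq10$.

\emph{Nos.\,2, 12, 23, 29, 41, 57.} Here $P=\sqrt2\Z^{12}$, and $\bar g$ permutes the
standard basis with the same shape $\prod t^{b_t}$ as the nodes. So
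$\delta=m_0^2\prod(2t)^{b_t}$. No basis vector lies in $L$, because $V_1$ has no root
of norm $2$. As $[P:L]=2$, we get $j=2$ whenever there is a cycle of odd length.
Thus the shapes
\[
1^42^4,\quad1^33^3,\quad3^4,\quad1^25^2\qquad\text{give}\qquad4D,\quad6G,\quad6I,\quad10F.
\]
All four occur in $M_{12}$. For No.\,12 the group $\FS_5$ contains no transposition
of the ideals, since $r\neq10$. So it acts as $PGL_2(5)$ and contains $1^42^4$, $3^4$
and $1^25^2$. For No.\,29 the nontrivial shapes are $1^42^4$ and $3^4$. For No.\,23
they are $2^6$ and $1^33^3$, and for No.\,41 only $2^6$. This gives (b) and (c) in
these cases. A $2$-element with $r=6$ has shape $2^6$ or $1^44^2$, so $\delta$ is a
square.

It remains to find $4F$ for Nos.\,23 and 41. They are $V_N^{\orb(\theta)}$, where $N$
has root system $A_6^4$, respectively $A_{12}^2$, and $\theta$ is a lift of $-1$
\cite{DGM}. The signed permutations of the components that preserve $N$ form a
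complement to the Weyl group. This complement is $SL_2(3)$, respectively $\Z_4$
\cite{CDH}, so it contains $\tau$ with $\tau^2=-1$. A lift $\hat\tau$ has order $4$,
its square is a lift of $-1$, and $\rho(\hat\tau)=9/8$. By Proposition
\ref{prop:two} with $k=2$, the VOA $V_N^{\orb(\theta)}$ is a cusp of
$\CM(V_N,\hat\tau)$. The image of $\tau$ in $H(N)$ has shape $4^6$, so this datum is
$\CM_{4F}$.

\emph{Nos.\,22 and 36.} The involution flips all ideals of type $A$ and has $r=8$,
$\delta=2^{16}$. It gives $4D$. An element of order $4$ for No.\,22 has $r=6$ and
$\delta=2^{16}$.

\emph{No.\,13.} An element $\omega$ of order $3$ moves the $A_2$'s, since $r\leq8$. If
it is trivial on $D_4$, then $r=8$ and $v_2(\CD)=10$, which is impossible. So it acts
by triality, and $r=6$, $\delta=2^83^3$. The lattice $P^\omega$ contains a vector of
norm $4/3$. For a fundamental coweight $\varpi$ of a moved $A_2$, the vector
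$(1-\omega)\varpi$ has norm $8/3$. Hence $j=3$, which gives $6G$.

The central involution is even and commutes with $\omega$. So it flips all four
$A_2$'s and acts trivially on $D_4$. It has $r=8$ and $\delta=2^{16}$, and gives $4D$.
If a $2$-element had $v_2(\delta)$ odd, it would have exactly one flipped orbit of two
$A_2$'s. Its square would then have $r=10$. So $8E$ does not occur.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}\,(1): The other families.}\label{ss:rest}

\begin{prop}\label{prop:rest}
Theorem \ref{thm:graph}\,(1) holds in the remaining families. There every $g$ has
class in $\Sigma_0(V)$, except that $(r,\CD)$ may be $(4,2^63^5)$ for No.\,7,
$(4,2^65^3)$ for No.\,9, and $(4,2^{10}3^4)$ for No.\,3.
\end{prop}

\begin{proof}
The following table lists all nontrivial $\bar g$ up to symmetries of the diagram.
\[
\begin{array}{c|l|c|c|c}
\text{No.}&\bar g&r&\delta&\text{result}\\\hline
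7&\text{flips two }A_3\text{'s}&8&2^{14}&4D\\
&\text{interchanges two }A_3\text{'s, flips the third}&6&2^{13}&8E\\
&\text{order }4&6&2^{14}&4F\\
&\text{order }3&4&2^43^5&\CD=2^63^5\\\hline
18&\text{flips }A_7\text{, interchanges two }A_1\text{'s}&6&2^{11}&8E\\
19&\text{flips }D_5\text{, interchanges the }A_1\text{'s}&8&2^{14}&4D\\
8&\text{flips }A_5&6&2^63^5&6G\\\hline
9&\text{flips both }A_4\text{'s}&4&2^65^4&10F\\
&\text{interchanges the }A_4\text{'s}&4&2^65^3&\CD=\delta\\\hline
3&\text{triality}&4&2^63^6&6I\\
&\text{flips }D_4\text{ and }A_2&4&2^{10}3^4&\CD=\delta
\end{array}
\]
For Nos.\,7 and 3, the group $\Out V$ is the group of all even diagram automorphisms,
by its order. For Nos.\,18, 19 and 8 the listed involution is the only even one. For
No.\,7 we have $j=2$, because the fundamental coweight of $A_{1,2}$ is fixed and has
norm $1$. For No.\,9, a subgroup of order $4$ of $\Dih_8$ contains the centre.
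Flipping only one $A_4$ would give $r=6$ and $\pi=\{2,5\}$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}\,(2).}\label{ss:conv}

Let $V$ and $V'$ be cusps of a datum with invariants $r,\CD,\pi$. By Theorem
\ref{thm:data}\,(1), each of them has an automorphism with these invariants. We may
assume that neither is $V_\Lambda$ and that their families differ. In particular
$\pi\neq\emptyset$. We say that two VOAs \emph{meet} if their sets $\Sigma_0$
intersect, and we must show that $V$ and $V'$ meet.

A VOA with an automorphism having these invariants is called a \emph{candidate}. The
non-lattice candidates are restricted by Lemma \ref{lem:delta}\,(2). For a lattice
candidate $V_N$, the group $H(N)$ has an element with $r$ cycles whose order has
prime set $\pi$. If $2$, $3$, $5$ or $7$ divides $|H(N)|$, then $\Sigma_0(V_N)$
contains a class of that order.

\paragraph{Case 1: $\pi$ contains a prime $p\geq5$.}
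If $\pi=\{5\}$ or $\{7\}$, all candidates have $5B$ or $7B$ respectively. If
$\pi=\{3,5\}$, the only non-lattice candidate is No.\,6, which has both $3B$ and $3D$.
If $\pi=\{2,11\}$, the candidates are No.\,2 and $A_2^{12}$, which have $2C$.

Let $\pi=\{2,5\}$. The lattice candidates and Nos.\,2, 4, 9, 12 all have $10F$. The
only other candidate is No.\,5. It shares $2C$ with the lattice candidates and with
Nos.\,2 and 12. For Nos.\,4 and 9 we have $r=4$ and $v_5(\CD)\leq4$. For No.\,5, the
conditions $r=4$ and $5\mid m_0$ force the shape $1^15^3$, so that $v_5(\CD)=5$. Hence
No.\,5 is never a candidate together with No.\,4 or 9.

For any other $\pi$, the only non-lattice candidate is No.\,5, and $2\in\pi$. This VOA
has both $2A$ and $2C$, so it meets every lattice candidate.

\paragraph{Case 2: $\pi=\{3\}$.}
One VOA is in family $3B$ and the other is a lattice VOA. Nos.\,6, 17 and 32 have both
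$3B$ and $3D$. For the other members of the family the datum is $\CM_{3B}$, so the
lattice VOA has $3B$.

\paragraph{Case 3: $\pi=\{2,3\}$.}
Here $r\leq8$. The non-lattice candidates are among
\[
\text{Nos.\,}5,16,25,38;\quad6,17,27,32;\quad2,12,13,23,29;\quad7;\quad8,21;\quad3,14.
\]
By Propositions \ref{prop:2A}--\ref{prop:rest} and \eqref{eq:shapes}, every candidate
has $6E$ if $r=8$, and every candidate has $6G$ if $r=6$.

Let $r\leq4$. The candidates are then among the following:
\begin{itemize}
\item the lattice VOAs $A_1^{24},A_2^{12},A_4^6,D_4^6,A_8^3$ and Nos.\,2, 3, 6, 12, 29,
all of which have $6I$;
\item Nos.\,5, 16, 25, 13 and 7.
\end{itemize}
Every VOA in these two lists other than No.\,7 has $2C$ or $6G$, and Nos.\,5, 16, 25, 13
have both. So only pairs involving No.\,7 remain. Through $4C$ or $4D$, No.\,7 meets all
the others except $A_8^3$, No.\,3 and No.\,6. If No.\,7 is a candidate, then
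$(r,\CD)=(4,2^63^5)$. These invariants do not occur for $A_8^3$, where the shape is
$6^4$. They do not occur for No.\,3 or No.\,6, by Propositions \ref{prop:rest} and
\ref{prop:3B}.

\paragraph{Case 4: $\pi=\{2\}$.}
The candidates are lattice VOAs or lie in the families $2A$, $2C$, $4C$, $8E$. If
$r\geq10$ or $(r,\CD)=(6,2^{15})$, then the datum is $\CM_\nu$ with $\nu=2A,2C,4C$ or $8E$.
By Propositions \ref{prop:2A}, \ref{prop:2C} and \ref{prop:rest}, every candidate has
this $\nu$.

In the remaining cases No.\,10 is not a candidate. Nos.\,5, 16, 25, 26 and 31 have $2A$,
$2C$ and $4C$, so they meet every candidate. The other candidates are lattice VOAs,
members of family $2C$ other than No.\,57, and Nos.\,38, 7 and 19.

If $r=8$ or $r\leq4$, then Nos.\,23 and 41 do not occur, and all these candidates have
$4D$. Here we use that the square of $4^28^2$ is $2^44^4$.

If $r=6$, then Nos.\,38 and 19 do not occur. The lattice candidates have shape $4^6$, so
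they have $2C$ and $4F$. The candidates in family $2C$ have $2C$ and one of $4D$, $4F$.
No.\,7 has both $4D$ and $4F$. So any two of them meet.

This completes the proof of Theorem \ref{thm:graph}. \qed

\section{Orbifolds of Niemeier lattice VOAs of given order.}\label{s:order}

\subsection{Main result of \S\ref{s:order}.}

\begin{thm}\label{thm:order}
\begin{enumerate}
\item[(1)] Let $V\in\CV$. If $V$ is a $\Z_n$-orbifold of a Niemeier lattice VOA, then
$m_V\mid n$. The converse holds, provided that $n/m_V$ is odd when
$\nu_V\in\{2C,6G,10F\}$.
\item[(2)] Let $N$ be a Niemeier lattice, and let $\tau\in\Aut N$ have prime order
$p\geq5$. Its standard lift $g$ has type $0$. Put $\widetilde V=V_N^{\orb(g)}$.
\begin{enumerate}
\item[(a)] If $\tau$ is in the Weyl group, then $\widetilde V$ is a lattice VOA.
\item[(b)] If $N=\Lambda$ and $\Lambda^\tau=0$, then $\widetilde V_1=0$.
\item[(c)] If $N$ has root system $A_4^6$, $\tau$ is not in the Weyl group, and
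$\rank N^\tau=4$, then $\widetilde V$ is No.\,9.
\item[(d)] In all other cases $\widetilde V\cong V_N$.
\end{enumerate}
\end{enumerate}
\end{thm}

Case (c) is the construction of $A_{4,5}^2$ in \cite{EMS}. We do not decide the case of
even $n/m_V$ for the three exceptional families in (1).

\subsection{Proof of Theorem \ref{thm:order}\,(1).}

Write $m=m_V$. Let $V=V_N^{\orb(g)}$ with $|g|=n$; we may assume that $V$ is not a
lattice VOA. Then $V$ is a cusp of $\CM(V_N,g)$. By Lemmas \ref{lem:umbral} and
\ref{lem:lat}, this datum has the invariants of some $\nu\in\Co_0$ with $|\nu|$ dividing
$n$. By Lemma \ref{lem:delta}\,(2), every prime divisor of $m$ divides $|\nu|$. This
proves $m\mid n$ unless $m=4$ or $8$. In these two cases, Proposition \ref{prop:rest} and
\eqref{eq:co} show that $m$ divides $|\nu|$.

Conversely, let $n=mk$. The datum $\CM(V,1)$ has $\Gamma=L\oplus\Z e\oplus\Z y$ and
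$A\cong L^*/L$. It is isomorphic to $\CM_\nu$ with $\nu=\nu_V$. So there is an isotropic
$x\in L^*/L$ of order $m$ such that the extension of $C$ by $\langle x\rangle$ is
$V_{\Lambda_\nu}$. Put $Q(\lambda)=\pair\lambda\lambda/2$. We claim that the coset $x$
contains a vector $\lambda$ with
\[
Q(\lambda)\in k\Z,\qquad m\lambda\notin pL\quad\text{for every prime }p\mid n.
\]
The second condition is automatic for $p\mid m$. By the Chinese remainder theorem, it
suffices to solve the problem over $\Z_p$ for each $p\mid k$.

If $p\nmid m$, then $L\otimes\Z_p$ is even unimodular of rank at least $4$, so it has a
primitive isotropic vector. Let $p\mid m$. By our assumption, the level of $L$ and $m$
have the same $p$-part. Take $\lambda_0\in x$ and $u\in L^*$ with
$\pair u{\lambda_0}\equiv1/m$, and put $v=mu$. Then $v\in L\otimes\Z_p$, the number
$\pair v{\lambda_0}$ is a unit, and $Q(v)\in p\Z_p$. By Hensel's lemma,
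$Q(\lambda_0+sv)=0$ for some $s\in\Z_p$. This proves the claim.

The automorphism $\sigma=\sigma_{\lambda/k}$ has order $n$. It has type $0$, because
$n\rho(\sigma)\equiv nQ(\lambda/k)\equiv0$ modulo $\Z$. By \eqref{eq:y} and Proposition
\ref{prop:two}, $V^{\orb(\sigma)}$ is the cusp on the line through
\[
ky+\lambda-\frac{Q(\lambda)}k\,e\in\Gamma^*.
\]
This vector has class $x$. So the cusp contains $V_{\Lambda_\nu}\otimes M(1,0)$, and the
centralizer of $\Ft$ in its weight one space has dimension at least $24$. This centralizer
is a Cartan subalgebra. Hence $V^{\orb(\sigma)}$ is a Niemeier lattice VOA, and $V$ is a
$\Z_n$-orbifold of it. \qed

\subsection{Proof of Theorem \ref{thm:order}\,(2).}

We have $\rho(g)=(24-\rank N^\tau)(p+1)/(24p)$. This lies in $\frac1p\Z$, because $p-1$
divides $24-\rank N^\tau$ and $24\mid p^2-1$. In case (a) we have $r=24$, so
$\widetilde V$ is a lattice VOA. In case (b) we have $V_1^g=0$ and $\rho(g^i)>1$ for
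$p\nmid i$, so $\widetilde V_1=0$.

In the other cases $\widetilde V$ is a cusp of a datum with $\pi=\{p\}$. So it is a lattice
VOA whose outer automorphism group has order divisible by $p$, or it is No.\,9 or 20 for
$p=5$, or No.\,11 for $p=7$. The dimensions of the weight one spaces are as follows.
\[
\begin{array}{c|ccccccccc}
&\Lambda&A_1^{24}&A_2^{12}&A_3^8&A_4^6&D_4^6&\text{No.\,9}&\text{No.\,20}&\text{No.\,11}\\\hline
\dim&24&72&96&120&144&168&48&72&48
\end{array}
\]
We compute $\dim\widetilde V_1$ by Proposition \ref{prop:dim}, with $n'=p$ and
$J^*=\Z y\oplus\Z e/p$.

In case (c), the shape of $g$ on the weight one space is $1^{-1}5^{29}$, and $\rho(g^i)=1$
for $5\nmid i$. So the sum in Proposition \ref{prop:dim} vanishes, and
$\dim\widetilde V_1=48$. This gives No.\,9. If $N=\Lambda$ and $\tau$ has shape $1^{-1}5^5$,
the same argument gives dimension $24$.

In all remaining cases $\tau$ has shape $1^ap^a$ with $a=24/(p+1)$. Indeed, among the root
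systems above, only $A_4^6$ has a component with an isometry of order $p$. So outside case
(c), $\tau$ is trivial on each component that it preserves. Let $\hh$ be the Coxeter number
of $N$, with $\hh=0$ for $\Lambda$. Then $g$ has shape $1^{a(\hh+1)}p^{a(\hh+1)}$ on the
weight one space, so $p\beta(g)=24(\hh+1)$.

We have $\rho(g^i)=1-1/p$ for $p\nmid i$, so only $y+e/p$ contributes to the sum. The top
level of $V_N(g)$ has dimension
\[
[N_\tau:(1-\tau)N]^{1/2}=(p^a/\det N^\tau)^{1/2}=1,
\]
where $\det N^\tau=p^a$ by Lemmas \ref{lem:umbral} and \ref{lem:lat} and \cite{HL}. Hence
$\dim\widetilde V_1=24(\hh+1)=\dim(V_N)_1$.

This identifies $\widetilde V$ with $V_N$, except that No.\,20 must be excluded when $N$ has
root system $A_1^{24}$ and $p=5$. In that case $(V_N)_1^g$ has rank $8$ and eight roots of
norm $2$. But $D_{6,5}A_{1,1}^2$ has rank $8$ and only four such roots. \qed

\end{document}
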